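\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathsf Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\tw}{\tilde w}
\newcommand{\tta}{\tilde\tau}
\newcommand{\tr}{\tilde\rho}
\newcommand{\tz}{\tilde\zeta}

\title[Contact process in a high-dimensional random environment]{The critical value of the contact process in a high-dimensional random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

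\begin{document}

\begin{abstract}
We consider the contact process on $\Z^d$ in which a site $x$ recovers at rate $1/\tau_x$ and infects a neighbor $y$ at rate $\la\rho_{xy}w_xw_y/(2d)$. The pairs $(w_x,\tau_x)$ are i.i.d., as are the edge weights $\rho_{xy}$. Under moment conditions we prove that the critical value converges, as $d\to\infty$, to the mean-field value $1/(\EE[\rho]\,\EE[\tau w^2])$. In particular, on a percolation cluster with fixed parameter $p$ the critical rate per edge is asymptotic to $1/(2dp)$. The main point is almost sure extinction below the mean-field value, although the environment may contain arbitrarily large supercritical regions. We also find the limiting survival probability.

We assume that $w$ has all exponential moments, and we show that no weaker condition on the tail of $w$ suffices. For Pareto weights the critical value tends to zero, whatever the exponent.
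\end{abstract}

\maketitle

\section{Introduction}

The contact process describes an infection that can be caught repeatedly. Every site of $\Z^d$ is healthy or infected. An infected site recovers at rate $1$, and until then it infects each of its $2d$ neighbors at rate $\la/(2d)$. A single infection dies out almost surely when $\la$ is below a critical value, and survives with positive probability above it. In high dimensions the process resembles a branching process. Holley and Liggett \cite{HL} and Griffeath \cite{Gr} proved that the critical value tends to $1$ as $d\to\infty$, and Schonmann and Vares \cite{SV} proved that for $\la>1$ the survival probability tends to $1-1/\la$.

Less is known when the rates are random. The one-dimensional model was studied by Bramson, Durrett and Schonmann \cite{BDS} and by Liggett \cite{L92}. Klein \cite{Kl} proved extinction at small infection rates in every dimension, under logarithmic moment conditions. Mean-field theory predicts the location of the critical value, and the prediction has been confirmed on several other graphs. Peterson \cite{Pe} treated the complete graph with i.i.d.\ vertex weights $w$, where the threshold is $1/\EE[w^2]$. Xue \cite{X15} obtained the analogous result for bounded weights on the oriented lattice, where the infection never returns to a site. Nam, Nguyen and Sly \cite{NNS} found the asymptotic threshold on Galton--Watson trees with large, concentrated degrees.

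For $\Z^d$ itself the closest result is due to Xue \cite{X16}. He considered bond percolation clusters with random recovery rates bounded from below, and proved that the mean-field value is an asymptotic upper bound for the critical value. Below the mean-field value he showed that the probability of extinction tends to one as $d\to\infty$. This gives no lower bound on the critical value, for which the probability must equal one in a fixed dimension. To our knowledge the matching lower bound has remained open, even on percolation clusters with constant recovery rates.

The obstacle is the presence of rare favorable regions. On a percolation cluster the predicted critical value is $1/p$. However, the cluster contains arbitrarily large boxes with all edges open. The dominating branching random walk therefore survives for every $\la>1$, and comparison with it gives only the lower bound $1$. Between $1$ and $1/p$ one expects a Griffiths phase \cite{No}, in which the infection lives for a very long time in such regions and still dies out.

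In this paper we prove that the mean-field value is the limit, for environments that combine random edge weights, vertex weights and recovery rates. None of these need be bounded. We also determine which tails of the vertex weights guarantee this conclusion.

\subsection{Description of the Model}

Write $D=2d$, and write $x\sim y$ if $x,y\in\Z^d$ are nearest neighbors. Each site has a \emph{mark} $(w_x,\tau_x)\in[0,\infty)\times(0,\infty)$, and each edge has a weight $\rho_{xy}=\rho_{yx}\ge0$. The marks are copies of a pair $(w,\tau)$, whose coordinates may be dependent, and the edge weights are copies of a variable $\rho$. All marks and edge weights are independent, and their laws do not depend on $d$. We use $\PP$ and $\EE$ for this environment.

Given the environment, an infected site $x$ recovers at rate $1/\tau_x$ and infects $y\sim x$ at rate
\[
 \beta_{xy}=\frac{\la}{D}\,\rho_{xy}w_xw_y .
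\]
We use $P$ and $E$ for the process in a fixed environment. Let $\xi^x_t$ be the infected set at time $t$ when only $x$ is infected initially, and put
\[
 \theta_x=P(\xi^x_t\neq\emptyset\text{ for all }t),\qquad
 \la_c(d)=\inf\{\la>0:\EE\theta_0>0\}.
\]
If $\la<\la_c(d)$, then in almost every environment the process dies out from every finite set. If $\la>\la_c(d)$, then by ergodicity almost every environment has sites with $\theta_x>0$.

The first of the following assumptions is in force throughout. The second is used only to prove extinction.

\begin{asm}\label{A1}
The means $\bar\rho=\EE\rho$ and $\EE w$ are positive and finite.
\end{asm}

\begin{asm}\label{A2}
$\EE[\rho^2]<\infty$, and $\EE[(1+\tau)^2e^{tw}]<\infty$ for every $t>0$.
\end{asm}

\subsection{Main Results}

We first recall the mean-field calculation. Suppose that different sites were independent in equilibrium, with $x$ infected with probability $p_x$. A healthy site $x$ would then be infected at rate $w_x\cdot\frac\la D\sum_{y\sim x}\rho_{xy}w_yp_y$. For large $d$ the second factor should be close to a constant $s$. Balancing infection against recovery gives $p_x=\vartheta_x(s)$, where
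\[
 \vartheta_x(s)=\frac{s\tau_xw_x}{1+s\tau_xw_x}.
\]
Consistency requires $s=\la\bar\rho\,\EE[w_0\vartheta_0(s)]$, which for $s>0$ reads
\begin{equation}\label{mf}
 1=\la\bar\rho\,\EE\left[\frac{\tau w^2}{1+s\tau w}\right].
\end{equation}
The expectation is finite, continuous and strictly decreasing in $s>0$, and it tends to $0$ as $s\to\infty$. Hence \eqref{mf} has a positive solution exactly when $\la$ exceeds
\[
 \la_*=\frac1{\bar\rho\,\EE[\tau w^2]},
\]
where $1/\infty=0$. The solution $\sigma(\la)$ is then unique and continuous in $\la$.

Our main result identifies $\la_*$ as the limit of the critical values.

\begin{thm}\label{main}
Under Assumptions \ref{A1} and \ref{A2}, $\lim_{d\to\infty}\la_c(d)=\la_*$.
\end{thm}

Taking $\rho$ or $w$ to be a Bernoulli variable gives the diluted contact process.

\begin{cor}
Fix $p\in(0,1]$. For the contact process with unit recovery rate on the infinite cluster of bond or site percolation on $\Z^d$ with parameter $p$, the critical infection rate per edge is $(1+o(1))/(2dp)$ as $d\to\infty$.
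\end{cor}

The second result concerns the supercritical phase. By self-duality, $\theta_x$ is also the probability that $x$ is infected under the upper invariant measure.

\begin{thm}\label{density}
Under Assumption \ref{A1}, for every $\la>\la_*$,
\[
 \lim_{d\to\infty}\EE\big|\theta_0-\vartheta_0(\sigma(\la))\big|=0 .
\]
In particular, $\limsup_{d\to\infty}\la_c(d)\le\la_*$.
\end{thm}

\begin{rem}
Theorem \ref{density} is the easier half of the picture, and special cases are known. See \cite{SV} for constant rates and \cite{X17} for random edge weights. When $\rho\equiv\tau\equiv1$, the limit is the expression obtained in \cite{Pe} on the complete graph.
\end{rem}

On the complete graph, $\EE[w^2]<\infty$ is enough for a positive mean-field threshold. Our last result shows that the lattice behaves differently.

\begin{thm}\label{tails}
Let $\rho\equiv\tau\equiv1$ and $w\ge1$. For every $\la\in(0,1]$ there is a constant $a(\la)>0$, independent of the law of $w$, such that
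\[
 \EE e^{a(\la)w}=\infty\quad\Longrightarrow\quad\liminf_{d\to\infty}\la_c(d)\le\la .
\]
If $\log\PP(w>t)=o(t)$ as $t\to\infty$, then $\la_c(d)\to0$.
\end{thm}

\begin{rem}
It follows that the condition on the tail of $w$ in Theorem \ref{main} is optimal. Let $W\ge0$ satisfy $\EE[W^2]<\infty$ and $\EE e^{tW}=\infty$ for some $t>0$. Put $c=a(1/4)/t$, and let $w=W$ if $W>n$ and $w=c$ otherwise. For large $n$ we have $w/c\ge1$ and $\EE[(w/c)^2]\le2$. The ratio $\la_c(d)/\la_*$ is unchanged when the weights are rescaled, so $\liminf\la_c(d)\le\la_*/2$. Thus the mean-field formula fails for a law with the same tail as $W$. We do not claim that the second moments of $\rho$ and $\tau$ in Assumption \ref{A2} are necessary.
\end{rem}

We construct the process from its graphical representation \cite{L99}, with recovery marks at rates $1/\tau_x$ and arrows at rates $\beta_{xy}$. Besides monotonicity and additivity, we use three facts.
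\begin{itemize}
\item \textbf{No explosion.} Averaged over the environment, the edges that carry an arrow during a short time interval form a finitely dependent percolation of small density. Its clusters are finite. Hence, up to null sets, the process survives if and only if it infects infinitely many sites.
\item \textbf{Positive correlations.} By Harris' inequality, the probability of extinction from $\{x,y\}$ is at least $(1-\theta_x)(1-\theta_y)$.
\item \textbf{First infections.} Given the environment, let $\ell_x$ and $e_{xy}$ be independent exponential variables with means $\tau_x$ and $1$. Call the directed edge $(x,y)$ \emph{open} if $e_{xy}\le\beta_{xy}\ell_x$. We may use $\ell_x$ as the first infectious period of $x$, and $e_{xy}/\beta_{xy}$ as the time from the start of that period to the next arrow from $x$ to $y$. Then every site reached from $0$ by an open path is eventually infected.
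\end{itemize}

Section \ref{survival} proves Theorem \ref{density}. In Section \ref{multiscale} we deduce Theorem \ref{main} from an estimate for a box of radius $d^6$. That estimate is the core of the paper. It is proved in Section \ref{trees}, where we treat typical sites by a branching comparison and exceptional sites by postponing their recoveries. Section \ref{heavy} proves Theorem \ref{tails}, and the appendix contains a concentration estimate.

\section{Survival and the limiting density}\label{survival}

Fix $\la>\la_*$ and write $\sigma=\sigma(\la)$. Since $|u|=2u^+-u$, Theorem \ref{density} follows from the two propositions of this section. The first combines a branching approximation with oriented percolation in a two-dimensional projection, a method used for continuum percolation in \cite{Pen}.

\begin{prop}
$\liminf_{d\to\infty}\EE\theta_0\ge\EE\vartheta_0(\sigma)$.
\end{prop}

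\begin{proof}
We explore the open paths from $0$, revealing the environment as we go. Call $F_x=w_x\ell_x$ the \emph{force} of $x$. Fix $\alpha>0$ with $\la'=(1-2\alpha)\la>\la_*$. Let $I_1,I_2$ be disjoint sets of $\lfloor\alpha d\rfloor$ coordinates, and let $I_0$ contain the others. The \emph{cells} are the level sets of the map
\[
 \psi(x)=\Big(\sum_{i\in I_1}x_i,\ \sum_{i\in I_2}x_i\Big)\in\Z^2 .
\]
A step of kind $0$ changes a coordinate in $I_0$ by $\pm1$. A step of kind $j\in\{1,2\}$ increases a coordinate in $I_j$ by $1$.

Initially all sites except $0$ are \emph{fresh}. To \emph{process} a site $x$ of known force, we examine each fresh $y$ that is one step of any of these kinds from $x$. We reveal whether $(x,y)$ is open, together with the force of $y$, and $y$ ceases to be fresh. If the edge is open, $y$ is a child of $x$. Children of kind $0$ join the queue of the current cell. Children of kind $1$ or $2$ with force at least $1$ are called \emph{seeds}.

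Let $k$ and $n$ be integers, to be chosen below. To explore a cell, we process its queue in order until it is empty or $n$ sites have been processed. The cell \emph{succeeds} if this produces at least $k$ seeds of each kind. The queue of the cell $(0,0)$ starts with the origin. The other cells $(i,j)$, $i,j\ge0$, are considered in order of increasing $i+j$. Such a cell is explored if $(i-1,j)$ or $(i,j-1)$ has succeeded. Its queue starts with $k$ of the seeds that it has received, and these are processed as though their force were exactly $1$. This can only close edges. If infinitely many cells succeed, the contact process survives.

When $x$ is processed, a neighbor that is not fresh is either the origin or a neighbor of an earlier processed site at graph distance $2$ from $x$. Such sites lie in $13$ cells, and each shares at most two neighbors with $x$. So all but $26n+1$ neighbors of $x$ are fresh. If $x$ has force $F$, the examined neighbors become children independently, each with probability
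\[
 \EE\big[1-e^{-\la\rho wF/D}\big]=\frac{\la\bar\rho\,\EE[w]F+o(1)}{D}.
\]
By dominated convergence, the law of the mark of a child converges in total variation to the law of $(w,\tau)$ biased by $w$.

Therefore, uniformly in the past, the exploration of a cell converges to the first $n$ steps of the exploration of the following branching process. An individual of force $F$ has independent Poisson numbers of children of the three kinds, with means $\la\bar\rho\,\EE[w]F$ times $1-2\alpha$, $\alpha/2$ and $\alpha/2$. The children have independent $w$-biased marks, and only those of kind $0$ reproduce.

The mean number of kind $0$ children of a kind $0$ child is $\la'\bar\rho\,\EE[\tau w^2]>1$. Its line of descent therefore survives with some probability $\pi>0$. Put $s=\la'\bar\rho\,\EE[w]\pi$. The line of an individual of force $F$ survives with probability $1-e^{-sF}$, and averaging this over $\ell_x$ gives $\vartheta_x(s)$. Hence $s=\la'\bar\rho\,\EE[w_0\vartheta_0(s)]$, that is, $s=\sigma(\la')$. On survival there are almost surely infinitely many seeds of both kinds.

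Given $\eta>0$, choose $k$ with $e^{-sk}<\eta/2$, and then choose $n$ large. For large $d$, the first cell succeeds with probability at least $\EE\vartheta_0(s)-\eta$. Every later explored cell succeeds with conditional probability at least $1-\eta$. The survival probability of oriented site percolation with parameter $1-\eta$ tends to $1$ as $\eta\to0$. Thus $\liminf\EE\theta_0\ge\EE\vartheta_0(\sigma(\la'))$, and we let $\alpha\to0$.
\end{proof}

\begin{prop}
$\lim_{d\to\infty}\EE(\theta_0-\vartheta_0(\sigma))^+=0$.
\end{prop}

\begin{proof}
Put $\Sigma_x=\frac\la D\sum_{y\sim x}\rho_{xy}w_y\theta_y$. Conditioning on the first jump and using positive correlations gives
\[
 \Big(\frac1{\tau_x}+\sum_{y\sim x}\beta_{xy}\Big)(1-\theta_x)\ge\frac1{\tau_x}+(1-\theta_x)\sum_{y\sim x}\beta_{xy}(1-\theta_y).
\]
This rearranges to $\theta_x\le\vartheta_x(\Sigma_x)$. Let $\bar s$ be the infimum of all $s\ge0$ such that $\PP(\Sigma_0>s)\to0$. It is finite by the law of large numbers, and it suffices to show that $\bar s\le\sigma$. For $s>\bar s$,
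\[
 \Sigma_0\le\frac\la D\sum_{y\sim0}\rho_{0y}w_y\vartheta_y(s)+\frac\la D\sum_{y\sim0}\rho_{0y}w_y\one\{\Sigma_y>s\}.
\]
The first term converges in probability to $\la\bar\rho\,\EE[w_0\vartheta_0(s)]$. The mean of the second tends to $0$, because $\rho_{0y}w_y$ has a fixed integrable law and $\PP(\Sigma_y>s)\to0$. Letting $s\downarrow\bar s$, we obtain $\bar s\le\la\bar\rho\,\EE[w_0\vartheta_0(\bar s)]$. By \eqref{mf}, this implies $\bar s\le\sigma$.
\end{proof}

\section{Reduction to a finite box}\label{multiscale}

In this section and the next, Assumption \ref{A2} holds and $\la<\la_*$ is fixed. Constants may depend on $\la$ and on the laws of $\rho$ and $(w,\tau)$, but never on $d$. We write $|x|$ for the supremum norm and $B(x,L)=\{y:|y-x|\le L\}$.

For a finite set $\La\ni x$, let $\xi^{x,\La}_t$ be the process that uses only arrows inside $\La$, and let $T_\La(x)$ be its expected extinction time. For $z\in\La$ and $y\notin\La$ put
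\[
 g_\La(x,z)=\int_0^\infty P(z\in\xi_t^{x,\La})\,dt,\qquad
 K_\La(x,y)=\sum_{z\in\La,\,z\sim y}g_\La(x,z)\beta_{zy}.
\]
Then $K_\La(x)=\sum_{y\notin\La}K_\La(x,y)$ is the expected number of arrows leaving $\La$ from sites infected in $\xi^{x,\La}$. In particular,
\begin{equation}\label{exit}
 \theta_x\le P(\xi^x\text{ ever leaves }\La)\le K_\La(x).
\end{equation}
If $x\in\La'\subset\La$ and $u\in\La\setminus\La'$, then
\begin{equation}\label{simon}
 g_\La(x,u)\le\sum_{y\in\La\setminus\La'}K_{\La'}(x,y)\,g_\La(y,u).
\end{equation}
To see this, split an infection path at its first arrow out of $\La'$. The two parts use disjoint time intervals. A union bound over that arrow, followed by integration in time, gives \eqref{simon}. We also use the quantity
\begin{equation}\label{J}
 J(\La)=\sum_{x\in\La}\Big(\tau_x+\sum_{y\sim x}\beta_{xy}\Big),\qquad\text{which satisfies}\quad\EE J(\La)\le C|\La| .
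\end{equation}

Call $x$ \emph{$L$-good} if
\[
 T_{B(x,L)}(x)\le e^{\sqrt L}\qquad\text{and}\qquad K_{B(x,L)}(x)\le e^{-\sqrt L},
\]
and \emph{$L$-bad} otherwise. This depends only on the environment in $B(x,L+1)$. Let $p(L)=\PP(0\text{ is $L$-bad})$.

\begin{prop}\label{box}
There is $c>0$ such that $p(d^6)\le e^{-cd^3}$ for all large $d$.
\end{prop}

We prove Proposition \ref{box} in Section \ref{trees}. Here we pass from it to larger boxes. Multiscale proofs of extinction go back to \cite{Kl}, and expected numbers of outgoing infections were used for this purpose by M\'enard and Singh \cite{MS}. We need a version with explicit dependence on $d$.

\begin{lem}\label{step}
For all large $d$ and all integers $L\ge d^6$, the following holds with $L'=L^{4d}$. If $p(L)\le L^{-10d^2}$, then $p(L')\le(L')^{-10d^2}$.
\end{lem}

\begin{proof}
Let $\La=B(0,L')$, so that $|\La|\le L^{5d^2}$. Consider two conditions:
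\begin{enumerate}[(a)]
\item $\La$ does not contain $8d+1$ sites that are $L$-bad and at mutual distances greater than $2L+2$;
\item $J(\La)\le e^L$.
\end{enumerate}
By independence and \eqref{J}, the probability that one of them fails is at most
\[
 L^{-5d^2(8d+1)}+CL^{5d^2}e^{-L}\le L^{-40d^3}=(L')^{-10d^2},
\]
where we used $d^3\le\sqrt L$. We show that (a) and (b) imply that $0$ is $L'$-good. By (a), the set $\mathcal B$ of $L$-bad sites of $\La$ is covered by at most $8d$ boxes of radius $2L+2$. Thus $|\mathcal B|\le8d(5L)^d$.

\emph{The extinction time.} Start the process in $\La$ from any configuration. By (b), with probability at least $e^{-1-3L|\mathcal B|}$ the time interval $[0,e^{-L}]$ contains no arrow in $\La$ and contains a recovery mark at every site of $\mathcal B$. On this event only $L$-good sites remain infected.

By \eqref{exit} and Markov's inequality, the infection started from an $L$-good site lasts longer than $e^{2\sqrt L}$ with probability at most $2e^{-\sqrt L}$. Since $d^2\le L^{1/3}$, we have $2|\La|e^{-\sqrt L}\le1/2$. By additivity the whole process then dies within a further time $e^{2\sqrt L}$ with probability at least $1/2$. Repeating this attempt gives
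\begin{equation}\label{life}
 \max_{x\in\La}T_\La(x)\le2\big(1+e^{2\sqrt L}\big)e^{1+3L|\mathcal B|}\le e^{L^{2d}}=e^{\sqrt{L'}} .
\end{equation}

\emph{The outgoing arrows.} Let $m=\lfloor L'/(18d)\rfloor$ and consider the shells $\{(j-1)m<|x|\le jm\}$ for $1\le j\le17d$. Each box in the cover of $\mathcal B$ meets at most two shells, so some shell contains only $L$-good sites. Let $r$ be its middle radius, rounded down.

Fix $u$ with $|u|=L'$. For $x$ in this shell, \eqref{simon} with $\La'=B(x,L)$ gives
\[
 g_\La(x,u)\le e^{-\sqrt L}\max_{|y-x|=L+1}g_\La(y,u).
\]
Starting from $|x|=r$, we can iterate this $n=\lfloor m/(4L)\rfloor\ge L^{4d-2}$ times without leaving the shell. By \eqref{life}, $g_\La(x,u)\le e^{\sqrt{L'}-n}$ whenever $|x|=r$.

Now apply \eqref{simon} at the origin with $\La'=B(0,r-1)$. By (b) and \eqref{life}, $K_{\La'}(0)\le e^{L+\sqrt{L'}}$. Consequently
\[
 K_\La(0)\le e^L\max_{|u|=L'}g_\La(0,u)\le e^{2L+2\sqrt{L'}-n}\le e^{-\sqrt{L'}} .\qedhere
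\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L_0=d^6$ and $L_{k+1}=L_k^{4d}$. For large $d$, Proposition \ref{box} gives $p(L_0)\le L_0^{-10d^2}$, and Lemma \ref{step} carries this bound to every $L_k$. By \eqref{exit},
\[
 \EE\theta_0\le L_k^{-10d^2}+e^{-\sqrt{L_k}}\qquad\text{for all }k,
\]
so $\EE\theta_0=0$. As $\la<\la_*$ was arbitrary, $\liminf\la_c(d)\ge\la_*$. Theorem \ref{density} gives the other inequality.
\end{proof}

\section{Comparison with a tree-valued process}\label{trees}

In this section we prove Proposition \ref{box}. Throughout, $\La=B(0,d^6)$.

A branching process gives the right constant at typical sites, but it can be supercritical near a single site with a large mark. At such sites we must use the fact that an infected site cannot be infected again. Bhamidi, Nam, Nguyen and Sly \cite{BNNS} do this on trees by postponing the recovery of a vertex until its descendants are healthy. Postponing every recovery would lose a constant factor in $\la$. We therefore run the branching process on typical sites, and treat each complete family of that process as one node in a tree of infections.

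\subsection{Regular sites}

We choose the constants in order. Put $\zeta=(1+\tau)(1+w)$. Fix $R\in(\la/\la_*,1)$ and $A>\la\bar\rho\,\EE[\zeta^2]$, and let
\[
 \eta=\frac{1-R}2,\qquad C_0=\frac A\eta,\qquad H_{-1}=C_0+1 .
\]
By Assumption \ref{A2},
\[
 M\,\EE[\tau we^{H_{-1}w};\zeta>M]\le\EE[\zeta^2e^{H_{-1}w};\zeta>M]\longrightarrow0\qquad(M\to\infty).
\]
We can therefore fix $M\ge1$ so that, with $\e=\eta/((1+C_0)M)<1$,
\begin{equation}\label{cM}
 eA\,\EE[\tau we^{H_{-1}w};\zeta>M]\le\e/3
\end{equation}
and
\begin{equation}\label{means}
 \la\bar\rho\,\EE[\tau w^2\mid\zeta\le M]<R,\qquad\la\bar\rho\,\EE[\zeta^2\mid\zeta\le M]<A .
\end{equation}
Let $\Gamma(h)=Me^{Mh}+\EE[\tau we^{hw}]$. Next fix $N$ so large that $\PP(\rho\le N)>0$ and
\begin{equation}\label{cN}
 \e':=\EE[\rho^2;\rho>N]^{1/2}\le1,\qquad e\la\e'\,\Gamma(H_{-1})\le\e/3 .
\end{equation}
Define
\begin{equation}\label{cH}
 H_r=H_{r-1}+\frac{\la MN}\e+e\la(1+N)\Gamma(H_{r-1}),\qquad r=0,\dots,5 .
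\end{equation}
Finally fix $\delta>0$ with
\begin{equation}\label{cd}
 6\delta\,e\la(1+N)\Gamma(H_5)\le\e/3 .
\end{equation}

A site is \emph{heavy} if $\zeta_x>M$, and an edge is \emph{heavy} if $\rho_{xy}>N$. All others are \emph{light}. We form an auxiliary environment $(\tw_x,\tta_x),\tr_{xy}$ by keeping all light values and replacing each heavy value by an independent sample conditioned to be light. We include these samples in $\PP$. Put $\tz_x=(1+\tta_x)(1+\tw_x)$, and let $\F$ be the $\sigma$-field of the auxiliary environment.

The set of heavy sites and edges, together with their true values, is independent of $\F$. Given $\F$, the true marks and edge weights are still independent, and
\begin{equation}\label{Gam}
 \EE[\tau_yw_ye^{hw_y}\mid\F]\le\Gamma(h),\qquad h\ge0 .
\end{equation}

Define the local averages
\[
 U_x=\frac\la D\sum_{y\sim x}\tr_{xy}\tta_y\tw_y^2,\qquad V_x=\frac\la D\sum_{y\sim x}\tr_{xy}\tz_y^2 .
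\]
Let $\A_0=\{x:U_x>R\text{ or }V_x>A\}$. Inductively, let $\A_{i+1}$ be the set of sites with more than $\delta D$ neighbors in $\A_i$. The \emph{rank} of $x$ is the largest $i\le5$ with $x\in\A_i$. If there is no such $i$, the rank is $-1$ and $x$ is called \emph{regular}. All of this is $\F$-measurable. In particular, a regular site may be heavy.

The next lemma is proved in the appendix.

\begin{lem}\label{conc}
The event $G=\{\A_6\cap\La=\emptyset\}$ satisfies $\PP(G^c)\le e^{-cd^3}$ for some $c>0$ and all large $d$.
\end{lem}

On $G$, a site $x\in\La$ of rank $r$ lies outside $\A_{i+1}$ whenever $\max(r,0)\le i\le5$. Hence
\begin{equation}\label{rank}
 x\text{ has at most $6\delta D$ neighbors of rank at least $\max(r,0)$.}
\end{equation}

\subsection{Particles and switches}

For neighbors $x,y\in\La$ set
\begin{align*}
 a_{xy}&=\frac\la D\,\tr_{xy}\tw_y\,\one\{y\text{ is regular}\},\\
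 b_{xy}&=\frac\la D\,\rho_{xy}w_y\,\one\{xy\text{ is heavy, or $y$ is heavy, or $y$ is not regular}\},
\end{align*}
and set both to $0$ for all other pairs.

Consider the following system. Each site of $\La$ has a \emph{switch}, which is on or off. Each regular site may also hold any number of \emph{particles}. The switch at $x$ has weight $w_x$ and turns off at rate $1/\tau_x$. A particle at $x$ has weight $\tw_x$ and dies at rate $1/\tta_x$. A particle at $x$, or a switch at $x$ that is on, creates particles at $y$ at rate $ua_{xy}$ and turns on the switch at $y$ at rate $ub_{xy}$, where $u$ is its weight. Initially there are no particles, and only the switch at $0$ is on.

This system dominates $\xi^{0,\La}$, by the usual coupling with a branching process (compare \cite[Lemma 4.1]{Pe}). Indeed, give each infected site a representative, which is either its switch or, if the site is light and regular, possibly one of its particles. The representative then has the true weight and recovery rate of the site. If $xy$ is light and $y$ is light and regular, then $\beta_{xy}=w_xa_{xy}$, and we couple infections from $x$ to $y$ with the particles that the representative of $x$ creates at $y$. Otherwise $\beta_{xy}=w_xb_{xy}$, and we couple them with its attempts to turn on the switch at $y$. If $y$ was healthy, the new particle or the switch becomes its representative. A site recovers when its representative dies or turns off.

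A \emph{family} consists of a particle created by a switch, together with all its descendants through particles. Families evolve as independent branching processes on the regular sites of $\La$, and their laws are $\F$-measurable. Write $P_y,E_y$ for a family started at $y$. Let $\ell$ be the sum of the lifetimes of its particles, and let $Y$ be the sum of $1+(\text{weight})$ over its particles.

\begin{lem}\label{family}
Families are almost surely finite, and for $x\in\La$,
\[
 \sum_ya_{xy}E_y[\ell e^{\e Y}]\le
 \begin{cases}C_0&\text{if $x$ is regular},\\ \la MN/\e&\text{in general.}\end{cases}
\]
\end{lem}

\begin{proof}
Let $\phi^n_y$ be the value of $E_y[e^{\e(Y+\ell)}]$ when only the first $n$ generations are counted, so that $\phi^0_y=1$. Conditioning on the lifetime of the first particle gives
\[
 \phi^{n+1}_y=\frac{e^{\e(1+\tw_y)}}{1-\e\tta_y-\tta_y\tw_y\sum_za_{yz}(\phi_z^n-1)},
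\]
provided the denominator is positive. We claim that $\sum_ya_{xy}(\phi^n_y-1)\le C_0\e$ for all regular $x\in\La$ and all $n$.

Assume this for $n$. For regular $y$ put $v_y=\e(\tz_y+C_0\tta_y\tw_y)$. Then $v_y\le\e(1+C_0)M=\eta$. Using $e^u\le1/(1-u)$ for $0\le u<1$, we find $\phi^{n+1}_y\le1/(1-v_y)$. Hence
\[
 \phi^{n+1}_y-1\le\frac{v_y}{1-\eta}\le1 .
\]
For regular $x$ it follows that
\[
 \sum_ya_{xy}(\phi_y^{n+1}-1)\le\e\,\frac{V_x+C_0U_x}{1-\eta}\le\e\,\frac{A+C_0R}{1-\eta}=C_0\e,
\]
which proves the claim. Now let $n\to\infty$. Since $E_y[e^{\e(Y+\ell)}]\le2$, families are finite. The two bounds follow from $\e\ell e^{\e Y}\le e^{\e(Y+\ell)}-1$ and $\sum_ya_{xy}\le\la MN$.
\end{proof}

\subsection{The tree-valued process}

The \emph{history} $\gamma$ of a family is its jump chain up to extinction. There are countably many histories. We call the successive nonempty states of $\gamma$ its \emph{stages}. Given $\gamma$, their durations are independent exponential variables, with rates denoted by $q_i(\gamma)$. Since the duration of a family is at most $\ell$,
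\begin{equation}\label{dur}
 \sum_i\frac1{q_i(\gamma)}\le E_y[\ell\mid\gamma].
\end{equation}
Let $|\gamma|$ be the total number of particles in $\gamma$. Let $u_\gamma(x)$ be the total weight of all its particles that ever live at $x$. Thus $Y=|\gamma|+\sum_xu_\gamma(x)$.

We define a Markov process on finite rooted ordered trees with two kinds of nodes. A \emph{switch node} is labeled by a site $x\in\La$, and has a single stage, with rate $1/\tau_x$. Different switch nodes have different labels. A \emph{family node} is labeled by a history $\gamma$ and a current stage $i$, with rate $q_i(\gamma)$. Nodes give birth at the following rates:
\begin{center}
\begin{tabular}{lll}
parent & child & rate\\ \hline
switch $x$ & family $\gamma$ started at $y$ & $w_xa_{xy}P_y(\gamma)$\\
switch $x$ & switch $y$ & $w_xb_{xy}$\\
family $\gamma$ & switch $y$ & $\sum_xu_\gamma(x)b_{xy}$
\end{tabular}
\end{center}
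The birth of a switch node is suppressed if its label is already present. A new node starts in its first stage and is inserted at a uniformly chosen position among its siblings. A \emph{leaf} completes its current stage at the rate of that stage, and is deleted after its last stage. A node with children does not advance.

The process starts from the single switch node $0$ and stops when the tree is empty. It does not explode, since there are at most $|\La|$ switch nodes, family nodes are born at a bounded rate, and each has finitely many stages and finite rates.

For a node $v$ of a tree $S$, let $k(v)$ be its number of children and $q(v)$ the rate of its current stage. Let $r(v)$ be its birth rate from the table, with $r(\text{root})=1$. Let $|S|$ be the number of switch nodes plus the sum of $|\gamma|$ over the family nodes. Put
\[
 \pi(S)=\prod_{v\in S}\frac{r(v)}{k(v)!\,q(v)},\qquad
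 \Xi=\sum_{S\neq\emptyset}\pi(S)e^{\e|S|},
\]
where the sum is over trees rooted at the switch node $0$.

\begin{lem}\label{dom}
$T_\La(0)\le\Xi$, and $g_\La(0,z)\le e^{-\e|z|}\,\Xi$ for every $z\in\La$.
\end{lem}

\begin{proof}
In the system of particles and switches, sample the history of each family at its birth. We couple this system with the tree so that two properties always hold. Every switch that is on is a node. Every living family has its own node, with the same history, at the same or an earlier stage.

To do so, use one clock for turning off the switch at $x$ and for attempting to delete the node $x$. Use one clock for a family and its node when their stages agree, and independent clocks otherwise. A switch that is on creates families and their nodes simultaneously. A switch or a living family attempts to turn on the switch at $y$ at a rate no larger than the rate of its node in the table. So each such attempt can be matched with an attempted birth, after which $y$ is a node. These rules preserve both properties.

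It follows that the tree is nonempty as long as $\xi^{0,\La}$ is alive. The sites appearing in its labels form a connected set of at most $|S|$ sites, containing $0$ and all infected sites. Thus $|S|\ge|z|$ whenever $z$ is infected. It remains to show that the expected total time spent in a state $S$ is at most $\pi(S)$.

This is a product-form calculation of the kind familiar from queueing networks \cite{Ke}. Set $\pi(\emptyset)=1$ and let the empty tree give birth to the root at rate $1$. Every transition then belongs to exactly one cycle of the following form: a leaf $v$ is inserted at a specified position of a tree $S$, passes through its stages, and is deleted. Suppose that the parent of $v$ has $k$ children in $S$, with $k=0$ if $v$ is the root. For every transition in this cycle, the $\pi$-weight of the starting state times the rate of the transition equals
\[
 \pi(S)\,\frac{r(v)}{k+1}.
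\]
So the flow into each state equals the flow out of it. In other words, $\mu(S)=\pi(S)\times(\text{total jump rate at }S)$ is invariant for the jump chain, and $\mu(\emptyset)=1$. Iterating the invariance equation shows that the expected number of visits to $S$ during an excursion from $\emptyset$ is at most $\mu(S)$. Dividing by the total jump rate finishes the proof.
\end{proof}

Each site labels at most one switch node. This is what allows us to average $\Xi$ over the heavy part of the environment.

\begin{lem}\label{avg}
There is a constant $C_1$ such that $\EE[\Xi\mid\F]\le C_1$ on $G$.
\end{lem}

\begin{proof}
Expand the sums $\sum_xu_\gamma(x)b_{xy}$ in $\pi(S)$. In each resulting term, every switch node $y$ other than the root has an \emph{entry edge} $xy$. If it has $k$ children, it contributes the factor $b_{xy}\tau_yw_y^k$, where $w_y^k$ comes from the birth rates of the children. The root contributes $\tau_0w_0^k$. All remaining factors are $\F$-measurable.

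Let $\chi_y$ be the indicator that $y$ is heavy or not regular. Then
\[
 b_{xy}\le\frac\la D\big(\rho_{xy}\one\{\rho_{xy}>N\}+\tr_{xy}\chi_y\big)w_y .
\]
An edge is the entry edge of at most two switch nodes, one for each endpoint. When we integrate out the edge weights, we therefore get an upper bound by replacing each $\rho_{xy}\one\{\rho_{xy}>N\}$ by its $L^2$ norm $\e'$. The marks of different switch nodes are conditionally independent, so the conditional expectation then factorizes over these nodes.

After factorizing, we drop the requirement that switch labels be distinct. This only adds nonnegative terms, and the resulting sum can be computed recursively. Put $f^0_x=s^0_x=0$ and, for $x\in\La$,
\begin{align*}
 f_x^{n+1}&=\sum_ya_{xy}\sum_\gamma P_y(\gamma)\Big(\sum_i\frac1{q_i(\gamma)}\Big)\exp\Big\{\e|\gamma|+\sum_zu_\gamma(z)s_z^n\Big\},\\
 s_x^{n+1}&=\frac{\la e^\e}D\sum_{y\in\La,\,y\sim x}\EE\Big[(\e'+\tr_{xy}\chi_y)\,\tau_yw_y\,e^{w_y(f_y^n+s_y^n)}\,\Big|\,\F\Big].
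\end{align*}
Here $f^n_x$ and $s^n_x$ are the total weights of branches with at most $n$ levels that are born from a unit weight at $x$ and begin with a family node or a switch node, respectively. The exponentials arise from summing over the number $k$ of children with the factor $1/k!$. By monotone convergence,
\begin{equation}\label{root}
 \EE[\Xi\mid\F]\le e^\e\sup_n\EE\big[\tau_0e^{w_0(f_0^n+s_0^n)}\mid\F\big].
\end{equation}

We prove by induction on $n$ that, on $G$, for all $x\in\La$,
\begin{equation}\label{ind}
 s_x^n\le\e\ \text{ if $x$ is regular},\qquad f^n_x+s^n_x\le H_r\ \text{ if $x$ has rank $r$.}
\end{equation}
Assume \eqref{ind} for $n$. Particles live only on regular sites, so the exponential in $f^{n+1}_x$ is at most $e^{\e Y}$. By \eqref{dur} and Lemma \ref{family}, $f_x^{n+1}\le C_0$ if $x$ is regular, and $f_x^{n+1}\le\la MN/\e$ in general.

Suppose that $x$ is regular. For a regular neighbor $y$ we have $\chi_y=\one\{\zeta_y>M\}$. Also $\frac\la D\sum_{y\sim x}\tr_{xy}\le V_x\le A$, and by \eqref{rank} at most $6\delta D$ neighbors are not regular. Using \eqref{Gam}, we obtain
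\[
 s_x^{n+1}\le e\la\e'\Gamma(H_{-1})+eA\,\EE[\tau we^{H_{-1}w};\zeta>M]+6\delta\,e\la(1+N)\Gamma(H_5).
\]
This is at most $\e$ by \eqref{cN}, \eqref{cM} and \eqref{cd}. Hence also $f_x^{n+1}+s_x^{n+1}\le C_0+1=H_{-1}$.

Suppose that $x$ has rank $r\ge0$. By \eqref{rank}, all but $6\delta D$ of its neighbors have rank at most $r-1$. Thus \eqref{Gam} and \eqref{cd} give
\[
 s_x^{n+1}\le e\la(1+N)\Gamma(H_{r-1})+\e/3 .
\]
Since $H_{r-1}\ge1$, \eqref{cH} yields $f_x^{n+1}+s_x^{n+1}\le H_r$. This proves \eqref{ind}. By \eqref{root}, the lemma holds with $C_1=e\,(Me^{MH_5}+\EE[\tau e^{H_5w}])$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{box}]
We have $|\La|=e^{O(d\log d)}$. By Lemmas \ref{conc} and \ref{avg}, \eqref{J} and Markov's inequality, both $\Xi$ and $J(\La)$ are at most $e^{d^3}$ outside an event of probability at most $e^{-cd^3}$. When both bounds hold, Lemma \ref{dom} gives $T_\La(0)\le e^{d^3}$ and
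\[
 K_\La(0)\le J(\La)\,e^{-\e d^6}\,\Xi\le e^{2d^3-\e d^6}\le e^{-d^3}
\]
for large $d$. So the origin is $d^6$-good.
\end{proof}

\section{Weights with heavier tails}\label{heavy}

In this section we prove Theorem \ref{tails}. The infection survives by moving between long-lived stars, as it does on power law random graphs \cite{BBCS,CD} and on Galton--Watson trees without exponential moments \cite{HD}. We use the following estimate from \cite{BBCS,CD}. There is $c_0>0$ such that the contact process with unit infection and recovery rates on a star with $n$ leaves, started from the center, survives until time $e^{c_0n}$ with probability tending to $1$ as $n\to\infty$.

Our stars will be at distance of order $d$ from each other. Transmission along one given path then has probability $e^{-\Theta(d\log d)}$, which is too small. We use all shortest paths instead.

\begin{lem}\label{token}
Let $\rho\equiv\tau\equiv1$, $w\ge1$ and $\la\le1$. Let $x,y$ be at graph distance $m\ge1$. Suppose that the coordinates of $y-x$ lie in $\{0,\pm1\}$, except for at most one, which is $\pm2$. Then with probability at least $\frac12(\la m/(e^2D))^m$ the infection passes from $x$ to $y$ by time $m$ along a shortest path.
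\end{lem}

\begin{proof}
Thin the arrows so that all rates equal $\la/D$. Start a token at $x$. It follows the first arrow from its current site that leads closer to $y$, and it is killed by a recovery mark. The total rate of these events is at most $2$. So the token follows a given shortest path, and arrives by time $m$, with probability at least $e^{-2m}(\la/D)^mm^m/m!$. These events are disjoint, and there are at least $m!/2$ shortest paths.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tails}]
Let $\kappa\ge1$ be an absolute constant, specified at the end. Call $x$ a \emph{hub} if $w_x\ge\kappa D/\la$. All edges at a hub have rate at least $\kappa$. Choose $\alpha=\alpha(\la)\in(0,1/4]$ so small that
\[
 3\alpha\log\frac{2e^2}{3\alpha\la}<\frac{c_0}2 .
\]
We show that $\la_c(d)\le\la$ for every large $d$ such that
\begin{equation}\label{hub}
 \PP(w\ge\kappa D/\la)\ge e^{-\alpha d}.
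\end{equation}
This implies the theorem. If \eqref{hub} fails for all large $d$, then $\EE e^{a(\la)w}<\infty$ for $a(\la)=\alpha\la/(4\kappa)$. If $\log\PP(w>t)=o(t)$, then for every $\la$ the bound \eqref{hub} holds for all large $d$.

For $z\in\Z^2$, call $\{z\}\times\Z^{d-2}$ a \emph{sheet}. Let $r=\lfloor\alpha d\rfloor$ and let $W$ be the set of vectors in $\{0,1\}^{d-2}$ with exactly $r$ ones. For large $d$ we have $|W|\ge3^r$. By \eqref{hub}, the set $\{z\}\times W$ contains a hub with probability tending to $1$, independently for different $z$. So for large $d$ there is almost surely an infinite self-avoiding path $z_0,z_1,\dots$ in $\Z^2$, with a hub $h_i\in\{z_i\}\times W$ for each $i$. Fix such an environment. Let $S_i$ be the star formed by $h_i$ and its $2d-4$ neighbors in the same sheet, and put $T=e^{c_0d}$.

Run the process in the union of the sheets of $z_i$ and $z_{i+1}$, started from any one site of $S_i$. We claim that for large $d$, with probability at least $1-2/\kappa$, both $S_i$ and $S_{i+1}$ contain infected sites at time $T$.

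A leaf infects its hub before recovering with probability at least $\kappa/(\kappa+1)$. By the star estimate, $S_i$ therefore contains an infected site throughout $[0,T]$ with probability at least $1-1/\kappa-o(1)$. Lemma \ref{token} applies to any $x\in S_i$ and $y=h_{i+1}$, with $m\le2r+2\le3\alpha d$, and the shortest paths lie in the two sheets. Its bound is decreasing in $m$ in this range, so it is at least $e^{-c_0d/2}$ by the choice of $\alpha$. By the Markov property at times $0,d,2d,\dots$, the probability that $S_i$ stays infected up to time $T$ while $h_{i+1}$ is never reached is at most
\[
 \big(1-e^{-c_0d/2}\big)^{\lfloor T/d\rfloor}=o(1).
\]
Once $h_{i+1}$ is reached, $S_{i+1}$ stays infected for a further time $T$ with probability $1-o(1)$. This proves the claim.

Now start the full process from $h_0$, and call $(i,j)$ occupied if $S_i$ contains an infected site at time $jT$. Given the past, each occupied $(i,j)$ makes both $(i,j+1)$ and $(i+1,j+1)$ occupied on an event of probability at least $1-2/\kappa$. For fixed $j$ these events are $1$-dependent in $i$, because the sheets are distinct. By \cite{LSS}, a $1$-dependent sequence with marginals close enough to $1$ dominates an independent sequence of any prescribed density less than $1$. So for a large absolute constant $\kappa$, the occupied sites dominate a cluster of supercritical oriented percolation. Hence $\theta_{h_0}>0$, and translation invariance gives $\EE\theta_0>0$.
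\end{proof}

\appendix

\section{Proof of Lemma \ref{conc}}

A single site may lie in $\A_0$ with probability $e^{-O(d)}$, which is too large for our purposes. Averaging over six steps of a random walk improves the exponent.

\begin{proof}
Let $\Q$ be the transition matrix of simple random walk. The steps of a closed walk of length $6$ can be grouped into three opposite pairs. Together with the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{rw}
 \max_y\Q^7(x,y)\le\max_y\Q^6(x,y)=\Q^6(x,x)\le15D^{-3}.
\end{equation}
Fix $x$, and put
\[
 \Delta_y=|U_y-\EE U_y|+|V_y-\EE V_y|,\qquad X=\sum_y\Q^6(x,y)\Delta_y .
\]
Since $\EE\tr_{xy}\le\bar\rho$, \eqref{means} gives a constant $c_1>0$ such that $\Delta_y\ge c_1$ for $y\in\A_0$. By definition, $\delta\one_{\A_{i+1}}\le\Q\one_{\A_i}$. Hence $x\in\A_6$ implies $X\ge c_1\delta^6$.

Both $U_y$ and $V_y$ are averages of $D$ independent bounded variables, so $\EE X\le CD^{-1/2}$. Changing the auxiliary mark at $z$ changes $X$ by at most $C\Q^7(x,z)$. Changing $\tr_{yz}$ changes $X$ by at most $C(\Q^6(x,y)+\Q^6(x,z))/D$. By \eqref{rw}, the sum $\Theta$ of the squares of these bounds is at most $C'D^{-3}$.

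McDiarmid's inequality \cite{McD} states that $\PP(X\ge\EE X+t)\le e^{-2t^2/\Theta}$. Thus $\PP(x\in\A_6)\le e^{-c_2d^3}$ for some $c_2>0$ and all large $d$. A union bound over the $e^{O(d\log d)}$ sites of $\La$ completes the proof.
\end{proof}

\end{document}
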